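\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Crystal Optics beyond the Fermat Principle}
\author{Claude}
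\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive from the Maxwell equations the first correction to geometrical optics in an inhomogeneous birefringent dielectric. Finsler spinoptics anticipates a deflection of the rays proportional to the wavelength, $h$. We find a larger effect: an exchange of energy between the two modes on the optic axes, of order $h^{1/2}$ in biaxial and in generic media, and of order $h^{1/3}$ in uniaxial media. Its rate is an explicit function of the curl of the field of optic axes. The resulting kinetic equation is proved under a non-recurrence condition, with no transversality assumption on the rays. It yields two-term asymptotics of observables in uniaxial media, and in the other media for beams that cross the axes transversally. The equation persists for arbitrarily weak anisotropy, as long as the latter is large compared with $h$.
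\end{abstract}

\noindent\textbf{Keywords}: Geometrical optics, Birefringence, Spinoptics, Mode conversion

\medskip
\noindent\textbf{Mathematics Subject Classification 2020}: 78A05, 35Q61, 81Q20

\tableofcontents

\section{Introduction}

Double refraction has put theories of light to the test since Huygens. In a crystal, two modes propagate, with frequencies $\omega_+(x,\xi)\geq\omega_-(x,\xi)$ given by Fresnel's equation. The rays are the Hamiltonian curves of these functions; where the latter are strongly convex, this is the Fermat Principle for a pair of Finsler metrics. In the limit of zero wavelength, and as long as $\omega_+\neq\omega_-$, the intensities $w_\pm$ of the two modes obey the Liouville equations \cite{GMMP}
\begin{equation}\label{Liouville}
\partial_tw_\pm+\{\omega_\pm,w_\pm\}=0.
\end{equation}

What is the first correction to this picture, for a small reduced wavelength $h$? In isotropic media it is the optical Hall effect \cite{OMN}, a transverse shift of order $h$. Duval, Horv\'ath and Horv\'athy \cite{DHH} gave it a symplectic formulation, and Collingbourne, Oancea and Sbierski \cite{COS} have recently proved it for Gaussian beams. De Nittis and Lein \cite{DNL} justified corrections of the same order for an isolated band of a photonic crystal.

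For anisotropic media, Duval \cite{Duv} proposed to deform the Hilbert $1$-form of a Finsler metric by a term linear in $h$, built from the Cartan connection. His examples were uniaxial and biaxial crystals. He left open the comparison of this \emph{Finsler spinoptics} with the short wavelength limit of the Maxwell equations, in particular for weak anisotropy, where a formal theory is available \cite{BFK}. The difficulty is that the two modes of a dielectric crystal are never separated: at each point there are directions, the \emph{optic axes}, along which $\omega_+=\omega_-$.

We show in this article that the optic axes produce the leading correction, and we compute it. For light with a smooth initial distribution in phase space, Equation (\ref{Liouville}) is to be replaced by
\begin{equation}\label{Kinetic}
\partial_tw_\pm+\{\omega_\pm,w_\pm\}=\ell\,(\beta_\mp-\beta_\pm)\,\Gamma+o(\ell),
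\qquad
\ell=\begin{cases}h^{1/2}&\text{(biaxial or generic)},\\ h^{1/3}&\text{(uniaxial)}.\end{cases}
\end{equation}
Here $\beta_\pm$ are the intensities that the rays bring to the axis, and $\Gamma$ is a measure carried by the axes. If $\nu$ is the unit vector along an axis and $n$ the refractive index in that direction, the density of $\Gamma$ is proportional to $|\nu\times\curl(n\nu)|^{4/3}$ in the uniaxial case. In the biaxial case it is the power $3/4$ of the positive part of a Lorentzian quadratic form in $\curl(n\nu)$. Conversion then occurs exactly where this vector lies outside Hamilton's cone of conical refraction.

The only dynamical assumption in (\ref{Kinetic}) is that almost no ray crossing an axis has met one before. Without it, we still bound the right-hand side by a multiple of $\ell\,\Gamma$ (Theorem~\ref{MainTheorem}). Theorem~\ref{Expansion} solves (\ref{Kinetic}) up to $o(\ell)$. Away from the axes there is no term of order $h$ at all (Proposition~\ref{NoHall}). Thus, whenever $\Gamma\neq0$, no deformation of the rays of order $h$ can be the first correction to crystal optics.

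The passage of a wave through a conical crossing has been much studied. We mention the normal forms of Braam and Duistermaat \cite{BD} and of Colin de Verdi\`ere \cite{CdV}, from which the distinction between hyperbolic and elliptic points is taken, the wave packets of Hagedorn \cite{Hag}, and the two-scale measures of Fermanian Kammerer and G\'erard \cite{FG}, whose idea of magnifying the crossing we use. These works establish Landau--Zener laws at non-degenerate crossings. The surface hopping and kinetic models built upon them \cite{FL,FM} are justified with remainders, typically $h^{1/8}$, much larger than the term isolated in (\ref{Kinetic}). Conversion near the axis of a uniaxial medium is known in physics as Naida's tangent conical refraction \cite{FKN}. Lastly, the powers occurring in $\Gamma$ are those of Schwinger's pair creation \cite{Sch} by constant fields in single and double layers of graphene; see \cite{KVZ}.

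To our knowledge, the second term of the ray approximation across the optic axes had not been obtained. Our proof uses no normal form. It rests on an $L^1$ estimate which confines the failure of (\ref{Liouville}) to a layer of width $\ell$ around the axes, and on the computation of a flux across this layer. This is why degenerate points, the tangential contact of the uniaxial case, and weak anisotropy can be treated together.

The plan is the following.

Section~\ref{Compendium} collects the required facts of crystal optics, and introduces the measure $\Gamma$.

Section~\ref{Geometrical} deals with the transport of energy away from the axes, and with the rays that cross them.

Section~\ref{Conversion} first solves a model with constant coefficients, then relates it to the Maxwell field, and ends with the main theorems.

Section~\ref{Conclusion} discusses what remains open.

\section{Crystal optics: a compendium}\label{Compendium}

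\subsection{The Maxwell operator and the optic axes}

The permittivity $\eps(x)$ is a real symmetric, uniformly positive matrix on $\R^3$, smooth and bounded with all its derivatives. The permeability is $1$. Points of $Z=\R^3\times(\R^3\setminus0)$ are written $z=(x,\xi)$, and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The field $\psi=(\eps^{1/2}\mathbf E,\mathbf H)$ satisfies
\[
ih\,\partial_t\psi=\hM\psi,\qquad
\hM=ih\begin{pmatrix}0&\eps^{-1/2}\curl\\-\curl\eps^{-1/2}&0\end{pmatrix}.
\]
We put $U(t)=\exp(-it\hM/h)$. The Weyl symbol of $\hM$ is $M(x,\xi)+hM_1(x)$, where $M$ is real symmetric and $M_1$ is purely imaginary. The eigenvalues of $M$ are $0,0,\pm\omega_+,\pm\omega_-$. The optic axes form the set $\Sigma=\{\omega_+=\omega_-\}\subset Z$. Off $\Sigma$, we denote by $\Pi_j$ the eigenprojector of $\omega_j$, where $j=\pm$.

The two positive eigenspaces span a smooth real plane bundle over $Z$. The map $\psi\mapsto\sqrt2\,\xi\times\mathbf H/|\xi|$ identifies it isometrically with $\xi^\perp$, and turns $M^2$ into the restriction to $\xi^\perp$ of the quadratic form $|\xi|^2\eps^{-1}$. In a local orthonormal frame $e(z)$, viewed as a $6\times2$ matrix, the traceless part of this form is
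\[
\sigma(\sfc)=(\re\sfc)\,\sigma_3+(\im\sfc)\,\sigma_1
\]
for a smooth complex function $\sfc$; the $\sigma_k$ are the Pauli matrices. Hence $\Sigma=\{\sfc=0\}$, and $e^*Me=f_0+\sigma(\sfc/2f_0)$, where $f_0=\frac12(\omega_++\omega_-)$ is smooth.

Recall the classical representation \cite{BW}
\begin{equation}\label{Axes}
\eps^{-1}=n^{-2}\big(1+\gamma\,(\nu\otimes\nu'+\nu'\otimes\nu)\big),\qquad|\nu|=|\nu'|=1.
\end{equation}
The medium is \emph{uniaxial} if $\gamma\neq0$ and $\nu'=\nu$ everywhere. It is \emph{biaxial} if $\gamma\neq0$ and $\nu\times\nu'\neq0$ everywhere. If $p,p'\in\C$ are the projections of $\nu,\nu'$ on $\xi^\perp\cong\C$, then
\begin{equation}\label{pp}
\sfc=n^{-2}|\xi|^2\gamma\,pp',\qquad
\omega_\pm^2=n^{-2}|\xi|^2\big(1+\gamma\re(\bar pp')\pm|\gamma pp'|\big).
\end{equation}

\begin{defi}
The medium is conical if $0$ is a regular value of $\sfc$. We put $m=1$ for conical media, $m=2$ for uniaxial media, and $\ell=h^{1/(m+1)}$.
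\end{defi}

Biaxial media are conical, by (\ref{pp}). So are generic media: given any $\eps$, Sard's theorem shows that adding almost any small constant symmetric matrix to $\eps^{-1}$ gives a conical medium.

From now on the medium is conical or uniaxial. Near any point of $\Sigma$ we then have
\begin{equation}\label{Block}
H=e^*Me=f_0+\sigma(f^m),\qquad \omega_j=f_0+j|f|^m,
\end{equation}
where $f=f_1+if_2$ is smooth and $df_1\wedge df_2\neq0$. We use local coordinates $(z',f)$ with $z'\in\Sigma$. The function $r=|f|=(\frac12(\omega_+-\omega_-))^{1/m}$ is globally defined.

\subsection{The conversion measure}

Near $\Sigma$, define a complex function $E$ and a real function $B$ by
\[
E=\{f_0,f\},\qquad B=\{f_1,f_2\}\ \text{ if }m=1,\qquad B=0\ \text{ if }m=2,
\]
and put $\Delta=|E|^2-B^2$. A point of $\Sigma$ is \emph{hyperbolic} if $\Delta>0$.

Let $P(y)$ be the probability of transition, between $s=-\infty$ and $s=+\infty$, from the upper to the lower eigenspace in the equation
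\begin{equation}\label{Quadratic}
i\,\partial_s\psi=\sigma\big((s+iy)^2\big)\psi .
\end{equation}
We put $c_*=\int_\R P(y)\,dy$. Lemma~\ref{Hyperbolic} will show that $0<c_*<\infty$.

\begin{defi}
Let $d\Sigma=\delta(f)\,dz$ be the Leray measure of $\Sigma$. The conversion measure is $d\Gamma=\Lambda\,d\Sigma$, where
\[
\Lambda=\max(\Delta,0)^{3/4}\quad\text{if }m=1,\qquad\Lambda=c_*|E|^{4/3}\quad\text{if }m=2.
\]
\end{defi}

A change of frame multiplies $f$ by a phase or conjugates it, so $\Gamma$ is well defined.

\begin{pro}\label{Explicit}
Parametrize a branch of $\Sigma$ by $\xi=\omega\,n(x)\nu(x)$, with $\omega>0$, and let $\Omega=\curl(n\nu)$. Wherever the medium is biaxial,
\[
d\Gamma=\Big(\frac{2}{|\gamma|\,|\nu\times\nu'|}\Big)^{1/2}
\Big(|\nu\times\Omega|^2+\gamma\,(\nu\cdot\Omega)\,(\nu\times\nu')\cdot(\nu\times\Omega)\Big)_+^{3/4}\,\omega^{3/2}\,dx\,d\omega .
\]
In a uniaxial medium,
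\[
d\Gamma=c_*\Big(\frac{2n}{|\gamma|}\Big)^{1/3}|\nu\times\Omega|^{4/3}\,\omega^{5/3}\,dx\,d\omega .
\]
\end{pro}

\begin{proof}
For fixed $\omega$, the functions $f_0-\omega$, $f_1$, $f_2$ vanish on the graph $\xi=\omega n\nu$. Any two such functions satisfy $\{a,b\}=-\omega\,\Omega\cdot(\partial_\xi a\times\partial_\xi b)$ on the graph.

At the point considered, take $\nu=(0,0,1)$ and $\nu'=(\sin\vartheta,0,\cos\vartheta)$, and put $\alpha'=\frac12\gamma\sin\vartheta$. By (\ref{pp}), up to a constant phase in $f$,
\[
d_\xi f_0=n^{-1}(d\xi_3-\alpha'\,d\xi_1),\qquad d_\xi f=n^{-1}\alpha\,(d\xi_1+i\,d\xi_2),
\]
where $\alpha=|\alpha'|$ if $m=1$, and $\alpha=(|\gamma|/2\omega)^{1/2}$ if $m=2$. Therefore
\[
|E|^2=\frac{\omega^2\alpha^2}{n^4}\big((\Omega_1+\alpha'\Omega_3)^2+\Omega_2^2\big),\qquad
|\{f_1,f_2\}|=\frac{\omega\alpha^2}{n^2}|\Omega_3|,\qquad d\Sigma=\frac{n^3}{\alpha^2}\,dx\,d\omega .
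\]
Both formulas follow by substitution.
\end{proof}

In the biaxial case the limiting group velocities are $n^{-1}(\alpha\cos\theta-\alpha',\alpha\sin\theta,1)$. They generate the cone of conical refraction, and $\Delta>0$ means that $\Omega$ is outside this cone.

\subsection{Intensities}

Let $|z\rangle$ be the normalized Gaussian wave packet of width $\sqrt h$ centered at $z$. For a bounded matrix function $b$, put $\Op(b)=(2\pi h)^{-3}\int b(z)\,|z\rangle\langle z|\,dz$. This map is positive, and $\Op(1)=1$. We study the coherence operator
\begin{equation}\label{Data}
\rho(t)=U(t)\Op(b)U(t)^*,\qquad b=b_+\Pi_++b_-\Pi_-,\qquad0\leq b_\pm\in C_c^\infty(Z\setminus\Sigma),
\end{equation}
which describes an incoherent superposition of wave packets. Its Husimi matrix, and the \emph{intensities} of the two modes, are
\[
Q(t,z)=\langle z|\rho(t)|z\rangle,\qquad w_j=\tr(\Pi_jQ).
\]
We have $|\partial_z^kQ|\leq C_kh^{-k/2}\|\rho\|$, and $w_j(0,\cdot)=b_j+O(h)$.

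The divergence constraints play no role at our level of accuracy. Indeed $b=Mb'$ for a smooth $b'$, so that $\Op(b)=\hM\Op(b')+O(h)$. Projecting $\rho$ on $(\ker\hM)^\perp$ thus changes $w_j$ by $O(h)$.

Fix $T>0$, and let $D_j=\partial_t+\{\omega_j,\cdot\}$. The left-hand side of (\ref{Liouville}), tested against a function $\vp$ on $[0,T]\times Z$, is
\begin{equation}\label{Defect}
\cC_j(\vp)=\Big[\int w_j\,\vp\,dz\Big]_{t=0}^{t=T}-\int_0^T\!\!\int w_j\,D_j\vp\,dz\,dt .
\end{equation}
Test functions are always supported in a fixed compact set, on which the constants may depend. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Geometrical optics in birefringent media}\label{Geometrical}

\subsection{Transport away from the optic axes}

In the next two lemmas $\rho(t)=U(t)\rho(0)U(t)^*$, where $\rho(0)$ is any self-adjoint operator of norm $O(1)$. For matrix functions we write $a\diamond b=\frac12\{a,b\}-\frac i2\sum_{k=1}^6\partial_ka\,\partial_kb$.

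\begin{lem}\label{Husimi}
There is a smooth matrix $M''$ such that, with $LA=M\diamond A-A\diamond M+[M'',A]$, every test matrix $A(z)$ satisfies
\begin{align}
\frac d{dt}\int\tr(QA)&=\int\tr Q\Big(\frac ih[M,A]+LA\Big)+O\big(h\|A\|_{W^{2,1}}\big),\label{Fine}\\
\frac d{dt}\int\tr(QA)&=\int\tr Q\,\frac ih[M,A]+O\big(\|A\|_{W^{1,1}}\big).\label{Crude}
\end{align}
\end{lem}

\begin{proof}
We have $ih\,\partial_tQ(z_0)=\langle z_0|[\hM,\rho]|z_0\rangle$. Up to $O(h^2)$, we may replace $M$ and $M_1$ by their Taylor polynomials at $z_0$, of degrees $3$ and $1$.

The matrix $Q$ is the convolution of the Weyl symbol of $\rho$ with $(\pi h)^{-3}e^{-|z|^2/h}$. Multiplying $\rho$ on the left or on the right by the quantization of $z_k$ therefore changes $Q$ into $(z_k+\frac h2\partial_k\pm\frac h{2i}\{z_k,\cdot\})Q$. A monomial of degree $d$ in $z-z_0$ thus contributes, at $z_0$, terms $h^{(d+k)/2}\partial^kQ$ with $k\leq d$ and $d-k$ even. Those with $k=0$ have the same coefficient on both sides. It follows that, for a smooth matrix $M'$,
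\[
ih\,\partial_tQ=[M+hM',Q]+\frac h2\sum_k[\partial_kM,\partial_kQ]+\frac h{2i}\big(\{M,Q\}-\{Q,M\}\big)+h^2\mathcal E .
\]
Here $\mathcal E$ is the sum of a bounded function and of terms $\partial Q$, $\partial^2Q$, $\partial^2(h\,\partial Q)$ with smooth coefficients. Since $Q$ and $h\,\partial Q$ are bounded, integration by parts gives (\ref{Fine}). Stopping the Taylor expansion at degree $1$ gives (\ref{Crude}).
\end{proof}

\begin{lem}\label{Outer}
If $\vp$ vanishes near $\Sigma$, then, with $\nabla=\nabla_{t,z}$,
\[
|\cC_j(\vp)|\leq Ch\int_0^T\!\!\int\Big(\frac{|\vp|}{r^2}+\frac{|\nabla\vp|}{r}+|\nabla\nabla_z\vp|\Big)\frac{dz\,dt}{r^m}
+Ch\sum_{t=0,T}\int\Big(\frac{|\vp|}r+|\nabla_z\vp|\Big)\frac{dz}{r^m}.
\]
\end{lem}

\begin{proof}
Write $\Pi=\Pi_j$, $\Pi'=1-\Pi$ and $N=M-\omega_j$. Then
\begin{align*}
L(\vp\Pi)={}&\{\omega_j,\vp\}\Pi+\vp\,(N\diamond\Pi-\Pi\diamond N)\\
&+\vp\{\omega_j,\Pi\}+(N\diamond\vp)\Pi-\Pi(\vp\diamond N)+\vp[M'',\Pi].
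\end{align*}
From $N\Pi=\Pi N=0$ we get $(\partial N)\Pi=-N\partial\Pi$ and $\Pi\,\partial N=-(\partial\Pi)N$. Moreover $\partial\Pi$ is off-diagonal for the splitting $\Pi+\Pi'$. Hence the second line is off-diagonal, and
\[
\Pi(N\diamond\Pi-\Pi\diamond N)\Pi=0,\qquad
\Pi'(N\diamond\Pi-\Pi\diamond N)\Pi'=-[N,\Pi'(\Pi\diamond\Pi)\Pi'].
\]
Any off-diagonal matrix $A$ equals $[N,N^{-1}A\Pi-\Pi AN^{-1}]$, where $N^{-1}$ is the inverse of $N$ on the range of $\Pi'$. We conclude that
\begin{equation}\label{Corrector}
L(\vp\Pi)=\{\omega_j,\vp\}\Pi-i[M,A_1],\qquad A_1=\vp\,O(r^{-m-1})+\nabla_z\vp\cdot O(r^{-m}).
\end{equation}
Each derivative of the two coefficients costs a factor $r^{-1}$, because (\ref{Block}) gives $\partial^k\Pi=O(r^{-k})$ and $\partial^kN^{-1}=O(r^{-m-k})$.

Apply (\ref{Fine}) to $\vp\Pi$ and (\ref{Crude}) to $hA_1$, and add. The commutators $[M,A_1]$ cancel, and there remains
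\[
\frac d{dt}\int\big(w_j\vp+h\tr QA_1\big)=\int w_jD_j\vp+O\Big(h\|\vp\Pi\|_{W^{2,1}}+h\|A_1\|_{W^{1,1}}+h\|\partial_tA_1\|_{L^1}\Big).
\]
Integration in time finishes the proof.
\end{proof}

\subsection{Absence of a Hall term}

The polarizations of a dielectric crystal are real, so the first-order terms of Littlejohn and Flynn \cite{LF} are expected to vanish. Here is a precise statement. It uses the Weyl quantization $a^W$, which avoids the smoothing of order $h$ contained in $Q$. We denote by $\Phi_j^t$ the Hamiltonian flow of $\omega_j$.

\begin{pro}\label{NoHall}
Let $a,b_j\in C_c^\infty(Z)$ be real. Suppose that the trajectories of $\Phi_j$ which start in $\supp b_j$, or end in $\supp a$, avoid $\Sigma$ during $[0,T]$. Then
\[
(2\pi h)^3\Tr\big[(a\Pi_j)^WU(T)(b_j\Pi_j)^WU(T)^*\big]=\int(a\circ\Phi_j^T)\,b_j\,dz+O(h^2).
\]
\end{pro}

\begin{proof}
Off $\Sigma$, there is a unique formal series $\Pi^h=\Pi_j+O(h)$ which is a Hermitian projector for the Moyal product $\#$ and commutes with $M+hM_1$; see \cite{PST}. Call a series \emph{even} if it is invariant under complex conjugation followed by $h\mapsto-h$. Evenness is preserved by $\#$ and by $\frac ih[\cdot,\cdot]_\#$. The symbol $M+hM_1$ is even, hence so is $\Pi^h$, by uniqueness.

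For a real solution of $D_j\vp=0$, put $A_\vp=\Pi^h\#\vp\#\Pi^h$. The series
\[
\mathcal S=\partial_tA_\vp+\tfrac ih[M+hM_1,A_\vp]_\#
\]
is Hermitian and even, and equals $\Pi^h\#\mathcal S\#\Pi^h$. Its first nonzero coefficient is thus a real multiple of the real matrix $\Pi_j$, so it has even order. The coefficient of order $0$ is $(D_j\vp)\Pi_j=0$, by the algebra of Lemma~\ref{Outer} with $\frac12\{\cdot,\cdot\}$ in place of $\diamond$. Hence $\mathcal S=O(h^2)$. After truncation, $A_\vp^W$ follows the quantum evolution up to $O(h^2)$ in the norm $(2\pi h)^{3/2}\|\cdot\|_{\mathrm{HS}}$.

Apply this to the solutions with $\vp(0)=b_j$ and with $\vp(T)=a$. We have $\vp\Pi_j=A_\vp-hA'+O(h^2)$, where $A'$ is imaginary and Hermitian, hence antisymmetric. The terms of order $h$ in the trace are integrals of multiples of $\tr(A'\Pi_j)=0$.
\end{proof}

\subsection{Rays through the optic axes}

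If $m=2$, the $\omega_j$ are smooth, and the rays are the trajectories of $\Phi_j$. If $m=1$, a \emph{ray of type $j$} is a continuous curve that meets $\Sigma$ at isolated times, and solves Hamilton's equations for $\omega_j$ in between. With $f=re^{i\theta}$, these equations give
\begin{equation}\label{Polar}
\dot f=E+ijBe^{i\theta},\qquad\dot r=\re(Ee^{-i\theta}),\qquad r\dot\theta=\im(Ee^{-i\theta})+jB .
\end{equation}
For $m=2$ the same formulas hold up to $O(r)$. At a hyperbolic point, the last expression has two simple zeros in $\theta$. We denote by $\theta_j$ the \emph{incoming} one, at which $\dot r=-\sqrt\Delta$.

\begin{lem}\label{Rays}
(i) Locally, exactly one ray of each type passes through a hyperbolic point, and nearby rays meet $\Sigma$ at most once. The flow $\Phi_j$ is continuous near any ray that meets $\Sigma$ at hyperbolic points only.

(ii) Let $m=1$ and $a\in C_c^\infty(Z)$. Suppose that the rays of type $j$ ending in $\supp a$ at time $T$ meet $\Sigma$ only at hyperbolic points during $[0,T]$. Then $\vp(t,z)=a(\Phi_j^{T-t}z)$, extended by zero, is in $W^{1,p}$ for all $p<\infty$, and so is $\vp(0,\cdot)$.
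\end{lem}

\begin{proof}
(i) This is clear if $m=2$, and essentially known \cite{CdV,FG} if $m=1$. In the latter case, $r$ times the Hamiltonian field is smooth in $(z',r,\theta)$ up to $r=0$. Above the hyperbolic set it has two manifolds of zeros, with normal eigenvalues $\pm\sqrt\Delta$. If a ray tends to a hyperbolic point $z_0$, its angle $\theta$ tends to one of the two simple zeros, and this must be $\theta_j$ since $r\to0$. The stable manifold theorem provides exactly one such ray, and shows that these rays fill a smooth hypersurface. Outgoing rays are treated in the same way.

Near $z_0$, the function $\re(\overline{E(z_0)}f)$ increases along all rays at a rate bounded below. So a ray meets $\Sigma$ at most once there, and a uniform limit of rays is a ray. Uniqueness now implies continuity.

(ii) Consider a ray passing near $z_0$ and missing $\Sigma$. Count time from the instant at which $\re(\overline{E(z_0)}f)=0$, and let $d=r(0)$. Then $r\asymp d+|t|$. By (\ref{Polar}), the quantity $r^2\dot\theta=\im(E\bar f)+jBr$ has derivative $\im(\dot E\bar f)+j\dot Br=O(r)$. Consequently
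\[
|\dot\theta|\leq C(1+d/r^2).
\]
Let $J$ solve the linearized flow, with $|J(0)|=1$, and let $u=\im(e^{-i\theta}df(J))$. If $X_a$ denotes the Hamiltonian field of $a$, then
\[
\dot J=j\,\frac ur\,X^\perp+O(|J|),\qquad X^\perp=\cos\theta\,X_{f_2}-\sin\theta\,X_{f_1}.
\]
Since $\im(e^{-i\theta}df(X^\perp))=0$, we have $|\dot u|\leq C(1+d/r^2)|J|$. Put $\lambda(t)=1+\log(1+|t|/d)$ and $u^*(t)=1+\sup_{[0,t]}|u|$. For $t\geq0$ we obtain
\[
|J|\leq C\lambda u^*,\qquad u^*(t)\leq C+C\int_0^t(1+d/r^2)\,\lambda\,u^*,
\]
and likewise for $t\leq0$. The integral of $\lambda d/r^2$ is bounded independently of $d$. Gronwall's lemma gives $|J|\leq Cd^{-C\tau}\log(1/d)$ for $|t|\leq\tau$. For $|t|\geq\tau$ we have $r\geq c\tau$, and the growth of $J$ is bounded in terms of $\tau$.

A symplectic matrix has the same norm as its inverse, and the number of passages is bounded by compactness. Taking $\tau$ small, we get $|\nabla\vp|\leq C_\eta d^{-\eta}$ for every $\eta>0$, where $d$ is now the minimum of $r$ on the whole ray.

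A ray that enters $\{r<d\}$ spends a time at least $cd$ in $\{r<2d\}$, a set of volume $O(d^2)$. By Liouville's theorem these rays occupy a volume $O(d)$. Thus $\nabla\vp(t,\cdot)$ is bounded in every $L^p$. Finally, $\vp$ is continuous, and smooth off a closed set contained in countably many hypersurfaces. It is therefore absolutely continuous on almost every coordinate line, and (ii) follows.
\end{proof}

\section{Conversion on the optic axes}\label{Conversion}

\subsection{The model with constant coefficients}

\subsubsection{States and fluxes}

Fix a point of $\Sigma$, and freeze $E$ and $B$ there. Let $H_0=dH$ be the differential of (\ref{Block}) at this point. It is a linear function of $Y\in\R^6$. With $\zeta=df(Y)=s+iy$, it equals $df_0+\sigma(\zeta)$ if $m=1$, and $df_0$ if $m=2$. For a matrix function $A(\zeta)$, put $L_0A=H_0\diamond A-A\diamond H_0$. If $m=2$, this is just $E\cdot\nabla A$.

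\begin{defi}
A state is a bounded Hermitian $2\times2$ matrix function $q(\zeta)$ such that
\begin{equation}\label{Model}
\int\tr q\,\big(i[\sigma(\zeta^m),A]+L_0A\big)\,d\zeta=0
\end{equation}
for all test matrices $A$. If $m=1$, we also require that $q(df(Y))=\langle Y|G|Y\rangle$ for a bounded operator $G$ on $L^2(\R^3;\C^2)$, the wave packets being taken with $h=1$. The norm and the positivity of a state are those of $G$ if $m=1$, and those of $q$ in $L^\infty$ if $m=2$.
\end{defi}

Let $\pi_j(\zeta)$ be the eigenprojectors of $\sigma(\zeta^m)$. The intensities, the velocities, and the outgoing fluxes at distance $R$ are
\[
q_j=\tr(\pi_jq),\qquad V_j=E+ijB\frac\zeta{|\zeta|},\qquad F_{j,R}(q)=-\int q_j\,V_j\cdot\nabla\chi_R\,d\zeta,
\]
where $\chi_R=\chi(|\zeta|/R)$.

\begin{lem}\label{Flux}
The limit $F_j(q)=\lim_{R\to\infty}F_{j,R}(q)$ exists. It satisfies
\[
|F_{j,R}(q)-F_j(q)|\leq C\|q\|_\infty R^{-m},\qquad F_+(q)+F_-(q)=0,
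\]
where $C$ is locally uniform on $\Sigma$.
\end{lem}

\begin{proof}
As in (\ref{Corrector}), if $\vp(\zeta)$ vanishes near $0$ then $L_0(\vp\pi_j)=(V_j\cdot\nabla\vp)\pi_j-i[\sigma(\zeta^m),A_1]$. By homogeneity, the bounds on $A_1$ hold for all $r=|\zeta|$. Using (\ref{Model}) with $\vp\pi_j+A_1$, we find
\[
\int q_j\,V_j\cdot\nabla\vp=-\int\tr(q\,L_0A_1).
\]
For $\vp=\chi_{R'}-\chi_R$ with $R'>R$, the right-hand side is at most $C\|q\|_\infty\int_{|\zeta|>R}|\zeta|^{-m-2}$. This proves the first two assertions.

The diagonal part of $L_0(\chi_R1)$ is $\sum_j(V_j\cdot\nabla\chi_R)\pi_j$. Its off-diagonal part is of size $R^{-1}$ on the annulus $R\leq|\zeta|\leq2R$, and is removed in the same way. Hence $F_{+,R}+F_{-,R}=O(R^{-m})$.
\end{proof}

In particular, $F_j$ is continuous under bounded pointwise convergence of states. This will allow us to truncate them.

We next describe all states. Rotating $f$ and the frame, we assume that $E\geq0$.

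Let $m=1$. The computation in Lemma~\ref{Husimi} is exact for a linear symbol. So (\ref{Model}) says that the Husimi matrix of $[H_0^W,G]$ vanishes, that is, $G$ commutes with $H_0^W$ on Schwartz functions. The Weyl symbol $W$ of $G$ depends on $\zeta$ only, and $q$ is its convolution with a fixed Gaussian. We use a metaplectic transformation to normalize $(s,y)$, whose Poisson bracket is $B$.

\begin{itemize}
\item If $B=0$, then $s$ and $y$ become position variables, and $G$ is the multiplication by a bounded function $W$ satisfying
\begin{equation}\label{Commutative}
E\,\partial_sW+i[\sigma(\zeta^m),W]=0.
\end{equation}
This equation also describes the case $m=2$, with $W=q$.

\item If $B\neq0$, then $y$ becomes $iB\partial_s$, and $G$ acts on the factor $L^2(\R_s;\C^2)$ only. The linear form $df_0+Ey/B$ has zero bracket with $\zeta$. Hence $G$ commutes with the quantization of $K(\zeta)=Ey-B\sigma(\zeta)$, namely
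\begin{equation}\label{K}
\hK=iB\,\sN\,\partial_s-Bs\,\sigma_3,\qquad\sN=E-B\sigma_1 .
\end{equation}
Hermite functions are analytic vectors for $\hK$. So $\hK$ is essentially self-adjoint on Schwartz functions, and $G$ commutes with its spectral projectors.
\end{itemize}

\subsubsection{Hyperbolic points}

If $\Delta>0$, the field $V_j$ has an incoming radial trajectory $tV_j^{\rm in}$, $t<0$, and an outgoing one $tV_j^{\rm out}$, $t>0$.

\begin{lem}\label{Hyperbolic}
Let $\Delta>0$. The states correspond to the bounded Hermitian $2\times2$ matrix functions $g(\mu)$ on $\R$, by a linear bijection that preserves the norm, the order and the unit. There are unitary matrices $S(\mu)$ such that, for compactly supported $g$ and $u\in C_c^\infty(\C\setminus0)$,
\begin{equation}\label{Asymptotic}
\begin{split}
\lim_{R\to\infty}\frac1R\int q_j(\zeta)\,u(\zeta/R)\,d\zeta={}&\int g_{jj}\,d\mu\int_{-\infty}^0u(tV_j^{\rm in})\,dt\\
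&+\int(SgS^*)_{jj}\,d\mu\int_0^\infty u(tV_j^{\rm out})\,dt .
\end{split}
\end{equation}
Moreover $0<c_*<\infty$, and every state satisfies $|F_j|\leq C_m\Lambda\|g\|_\infty$, with $C_m$ depending on $m$ only. If $g=\operatorname{diag}(\beta_+,\beta_-)$ is constant, then
\begin{equation}\label{Rate}
F_j=\Lambda\,(\beta_{-j}-\beta_j).
\end{equation}
\end{lem}

\begin{proof}
\emph{Representation.} If $B=0$, let $\Psi_\mu(s)$ be a fundamental matrix of $iE\partial_s\psi=\sigma(\zeta^m)\psi$ on the line $y=\mu/E$. If $B\neq0$, let it be a fundamental matrix of $\hK\psi=\mu\psi$. In both cases $\sN>0$, and we normalize the conserved matrix $\Psi_\mu^*\sN\Psi_\mu$ to be $1$.

The solutions of (\ref{Commutative}) are the $W=E\,\Psi_\mu g(\mu)\Psi_\mu^*$. If $B\neq0$, consider the evolution $\partial_t\psi+\sN\partial_s\psi+is\sigma_3\psi=0$ generated by $-\hK/B$. Both of its speeds are positive, so it can be solved from either of the lines $t=0$ and $s=0$. By the energy identity, the map $\psi|_{t=0}\mapsto\sN^{1/2}\psi|_{s=0}$ is unitary. A Fourier transform in $t$ shows that $\psi\mapsto(2\pi|B|)^{-1/2}\int\Psi_\mu^*\psi\,ds$ is a unitary map onto $L^2(\R_\mu;\C^2)$ that diagonalizes $\hK$. The operators $G$ thus become the multiplications by matrices $g(\mu)$.

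In all cases, for compactly supported $g$,
\begin{equation}\label{Pairing}
\int\tr(qA)\,d\zeta=\int\tr\Big(g(\mu)\int\Psi_\mu^*\,\widetilde A\,\Psi_\mu\,ds\Big)d\mu .
\end{equation}
To form $\widetilde A$, convolve $A$ with the Gaussian if $m=1$; then restrict it to $y=\mu/E$ if $B=0$, and take its Weyl quantization if $B\neq0$.

\emph{Asymptotics.} Let $m=1$. We have $\sN^{-1/2}\sigma_3\sN^{-1/2}=\sigma_3/\sqrt\Delta$ and $\sN^{-1}=(E+B\sigma_1)/\Delta$. So, up to a scalar phase linear in $s$, the vector $v=\sN^{1/2}\psi$ solves
\begin{equation}\label{LZ}
i\,\partial_sv=\Big(\frac s{\sqrt\Delta}\,\sigma_3+\frac\mu\Delta\,\sigma_1\Big)v .
\end{equation}
If $m=2$, the dilation $\zeta\mapsto E^{1/3}\zeta$ leads to (\ref{Quadratic}).

In both equations, the eigenvectors of the coefficient matrix have integrable derivatives at infinity. As $s\to\pm\infty$, a solution is therefore, up to $o(1)$, a combination of the two eigenvectors multiplied by $\exp(-i\int\text{eigenvalue})$. We take for the columns of $\Psi_\mu$ the two elementary waves at $-\infty$, and we let $S(\mu)$ express them in terms of those at $+\infty$.

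Insert $A=R^{-1}(u\pi_j)(\zeta/R)$ in (\ref{Pairing}), and rescale $s$ by $R$. The Gaussian convolution becomes negligible. If $B=0$, the limit (\ref{Asymptotic}) follows at once, because $ds/E=dt$.

If $B\neq0$, we get a semiclassical operator with parameter $R^{-2}$ and Schwartz symbol, acting on bounded WKB waves. Their phases are $\mp s^2/2\sqrt\Delta$ to leading order. They concentrate on the two distinct lines $y=\pm Bs/\sqrt\Delta$, so there is no cross term. Their polarizations are $\sN^{-1/2}v_0$, where $v_0$ is a unit vector with $\sigma_3v_0=\pm v_0$. On the corresponding line, $K(\zeta)\sN^{-1/2}v_0=0$. The polarization thus lies in the range of $\pi_j$, for the sign $j$ such that $Ey=jB|\zeta|$. This equation says that $V_j$ is radial, and it gives $\re V_j=\Delta/E>0$. Since $|\sN^{-1/2}v_0|^2=E/\Delta$, each wave has density $dt$ along its half-line. Dominated convergence in $\mu$ proves (\ref{Asymptotic}).

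\emph{The flux.} Take $u=-V_j\cdot\nabla\chi_1$ in (\ref{Asymptotic}). Then
\begin{equation}\label{Landauer}
F_j=\int\big((SgS^*)_{jj}-g_{jj}\big)\,d\mu .
\end{equation}
The integrand is the trace of $g$ against a matrix with eigenvalues $\pm\sqrt p$, where $p=|S_{+-}|^2$. By Lemma~\ref{Flux}, $F_j$ is a bounded functional of $g$. Hence $\sqrt p$ is integrable, and (\ref{Landauer}) extends to all $g$ by truncation.

For $i\partial_sv=(a_1s\sigma_3+a_2\sigma_1)v$ with $a_1>0$, the probability of transition between the two eigenvalues is $\exp(-\pi a_2^2/a_1)$; this is the Landau--Zener formula \cite{Zen}. Thus
\[
p(\mu)=\exp(-\pi\mu^2/\Delta^{3/2})\quad(m=1),\qquad p(\mu)=P(\mu/E^{4/3})\quad(m=2).
\]
In both cases $\int p\,d\mu=\Lambda<\infty$, and $2\int\sqrt p\,d\mu=C_m\Lambda$. This gives (\ref{Rate}) and the bound on $F_j$.

\emph{Positivity of $c_*$.} In (\ref{Quadratic}), rotate the frame by the angle $\vartheta(s)\arctan(y/s)$, where $\vartheta=1-\chi(|s|)$. For small $y$, the coefficient matrix becomes
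\[
(s^2+y^2)\sigma_3+y\big(2s(1-\vartheta)\sigma_1-(\vartheta/s)'\sigma_2\big)+O\big(y^2/(1+s^2)\big).
\]
The perturbation of the first term is $O(y)$ in $L^1$, so first-order perturbation theory applies. After an integration by parts it gives
\[
\sqrt{P(y)}=4|y|\,\Big|\int_0^\infty s\sin(2s^3/3)\,ds\Big|+o(y).
\]
The last integral is a positive multiple of $\int_0^\infty t^{-1/3}\sin t\,dt>0$. Hence $c_*>0$.
\end{proof}

\subsubsection{The other points}

\begin{lem}\label{Elliptic}
If $\Delta\leq0$, then $F_\pm(q)=0$ for every state.
\end{lem}

\begin{proof}
If $E=B=0$, then $V_j=0$ and there is nothing to prove. Otherwise $m=1$, $B\neq0$ and $|B|\geq E$. The eigenvalues of $K(\zeta)$ are $\kappa_j=Ey-jB|\zeta|$. One of them is everywhere nonnegative, and the other everywhere nonpositive. Moreover
\begin{equation}\label{Slow}
|\nabla\kappa_j|^2=|V_j|^2=E^2+B^2-2jEB\,y/|\zeta|\leq2|B|\,|\kappa_j|/|\zeta| .
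\end{equation}

Suppose first that $G=G\,1_I(\hK)$, where $I$ is a closed half-line not containing $0$. Choose $j$ so that the sign of $\kappa_j$ is opposite to that of $I$. Fix $Y$, with $|\zeta|\geq1$, and let $v_\pm$ be unit eigenvectors of $K(\zeta)$. Since $K$ is linear,
\[
(\hK-\kappa_j)\,|Y\rangle v_j=u_1v_j+u_2v_{-j},
\]
where $u_1,u_2$ are Hermite functions of degree one centered at $Y$. They satisfy $\|u_1\|\leq C|\nabla\kappa_j|$ and $\|u_2\|\leq C$. The corrected vector $\phi=|Y\rangle v_j+u_2v_{-j}/(\kappa_j-\kappa_{-j})$ then obeys
\[
\|(\hK-\kappa_j)\phi\|\leq C\big(|V_j|+|\zeta|^{-1}\big).
\]
As $\operatorname{dist}(\kappa_j,I)\geq c(1+|\kappa_j|)$, we deduce that
\[
|q_j(\zeta)|\leq\|G\|\,\big\|1_I(\hK)|Y\rangle v_j\big\|^2\leq\frac C{|\zeta|^2}+\frac{C|V_j|^2}{(1+|\kappa_j|)^2}.
\]
By (\ref{Slow}), $|q_jV_j|\leq C|\zeta|^{-3/2}$. So $F_{j,R}=O(R^{-1/2})$ and $F_j=0$. Lemma~\ref{Flux} gives $F_{-j}=0$ as well.

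By truncation, the same holds for $G\,1_{\R\setminus0}(\hK)$. The kernel of $\hK$ is given by $i\sN\partial_s\psi=s\sigma_3\psi$. If $|B|=E$, this forces $\psi$ to take its values in $\ker\sN$, and then to vanish. If $|B|>E$, the square integrable solutions are Gaussians. The corresponding $q$ decreases rapidly, and has zero flux.
\end{proof}

\subsection{From the Maxwell field to the model}

We work in a chart $(z',f)$, and magnify it by putting $f=\ell\zeta$.

\begin{lem}\label{BlowUp}
Let $\rho(0)$ be self-adjoint, of norm $O(1)$. Every sequence $h\to0$ has a subsequence along which $(e^*Qe)(t,z',\ell\zeta)$ has a weak-$*$ limit $q(t,z',\zeta)$. For almost every $(t,z')$, this limit is a state at $z'$, of norm at most $\sup_h\|\rho\|$. It depends on $\rho$ in a linear and order-preserving way. For every smooth $\vp$ supported in the chart,
\begin{equation}\label{Limit}
\lim\ \ell^{-1}\cC_j(\vp)=\int_0^T\!\!\int_\Sigma\vp\;F_j\big(q(t,z',\cdot)\big)\,d\Sigma\,dt .
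\end{equation}
\end{lem}

\begin{proof}
Let $Q^\infty$ be a weak-$*$ limit of $Q(t,z',\ell\zeta)$, so that $q=e^*Q^\infty e$. Let $\vartheta(t,z')$ be a scalar test function vanishing near $t=0$ and $t=T$.

Insert $\vartheta A(f/\ell)$ in (\ref{Crude}), integrate in time, and multiply by $h\ell^{-2}$. In the limit we get $[M(z'),Q^\infty]=0$.

Next insert $\vartheta\,eA(f/\ell)e^*$ in (\ref{Fine}), with $A$ of size $2\times2$, integrate in time, and multiply by $\ell^{-1}$. The remainder is $O(h/\ell)$. Since $\ell^m/h=1/\ell$, the commutator gives the first term of (\ref{Model}). In $L$, only the terms where $A(f/\ell)$ is differentiated survive. They give the second term of (\ref{Model}), because $Q^\infty$ commutes with $ee^*$, and $e^*(dM)e=dH$ on $\Sigma$. A countable dense set of matrices $A$ then gives (\ref{Model}) almost everywhere.

If $m=1$, conjugate $e(z')^*\rho(t)e(z')$ by the phase space translation to $z'$ and by the dilation of ratio $\sqrt h$. We obtain a bounded family of operators, with Husimi matrices
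\[
e(z')^*\,Q(t,z'+\sqrt hY)\,e(z').
\]
Let $G(t,z')$ be a weak-$*$ limit of this family, in the dual of the space of integrable functions with trace class values. The point $z'+\sqrt hY$ has coordinate $f=\sqrt h\,df(Y)+O(h)$, and its projection on $\Sigma$ tends to $z'$ in the $C^1$ sense. As $|\partial_zQ|\leq Ch^{-1/2}$, it follows that $\langle Y|G|Y\rangle=q(t,z',df(Y))$. So $q$ is a state. Weak-$*$ limits respect linearity, order and norm bounds.

Finally, split $\vp$ by means of $\chi(r/R\ell)$. By Lemma~\ref{Outer}, the outer part contributes to $\cC_j(\vp)$ at most
\[
Ch\int_{r>R\ell}r^{-m-2}\,dz+Ch\int_{r>R\ell}r^{-m-1}\,dz\leq C\ell R^{-m}+o(\ell).
\]
In the inner part, all terms of (\ref{Defect}) are $O(R^2\ell^2)$, except the one in which $D_j$ acts on the cutoff. By (\ref{Polar}), that term, divided by $\ell$, tends to $\int\!\!\int\vp\,F_{j,R}(q)\,d\Sigma\,dt$. Let $R\to\infty$, and use Lemma~\ref{Flux}.
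\end{proof}

It remains to identify the incoming matrix $g$.

\begin{defi}
We denote by $\cO$ the set of $(t,z)\in(0,T)\times\Sigma$ such that $z$ is hyperbolic, and neither of the two rays reaching $z$ at time $t$ has met $\Sigma$ during $[0,t)$. For $(t,z)\in\cO$, we let $\beta_j(t,z)$ be the value of $b_j$ at the initial point of the ray of type $j$. The complement of $\cO$ in $(0,T)\times\Sigma$ is denoted by $\cR$.
\end{defi}

By Lemma~\ref{Rays}, the set $\cO$ is open and the $\beta_j$ are continuous. Since $\Gamma$ is carried by the hyperbolic points, only recurrent rays contribute to the measure of $\cR$ for $dt\,d\Gamma$.

\begin{lem}\label{Incoming}
For the field (\ref{Data}), the limit state has $g=\operatorname{diag}(\beta_+,\beta_-)$ at almost every point of $\cO$.
\end{lem}

\begin{proof}
Fix $(t_0,z_0)\in\cO$, and let $z_j$ be the initial point of the ray of type $j$.

\emph{Step 1.} Let $\rho'\geq0$ be any bounded solution whose intensity $w'_j(0,\cdot)$ is $O(h)$ near $z_j$. We claim that its limit states have $g'_{jj}=0$ almost everywhere near $(t_0,z_0)$.

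We use a positive commutator argument. By (\ref{Polar}), there are $\eta,c>0$ and a neighborhood of $z_0$ in which
\[
\dot r\leq-c\ \text{ if }|\theta-\theta_j|\leq2\eta,\qquad(\theta-\theta_j)\,\dot\theta>0\ \text{ if }\eta\leq|\theta-\theta_j|\leq2\eta .
\]
Put $d^2=|t-t_0|^2+|z-z_0|^2$. For a small fixed $\tau>0$, define
\[
\vp=\chi\Big(\frac{|\theta-\theta_j|}\eta\Big)\,\chi\Big(\frac{d^2-r}\tau\Big)\,\Big(1-\chi\Big(\frac r{R\ell}\Big)\Big)\,\chi\Big(\frac r\tau\Big).
\]
On its support we have $d^2\leq4\tau$, so that $D_j(d^2-r)\geq c-C\sqrt\tau>0$. The first three factors are therefore nonincreasing along the rays.

The derivative of the last factor contributes only on a compact set where $\tau\leq r\leq2\tau$. Traced backwards from this set, the rays stay in the sector $|\theta-\theta_j|\leq2\eta$, and recede from $\Sigma$, as long as they are in the neighborhood. As $\tau\to0$, they converge to the incoming ray, by Lemma~\ref{Rays}. For small $\tau$ they thus avoid $\Sigma$, and are close to $z_j$ at time $0$. Lemma~\ref{Outer}, applied to cutoffs transported by the flow, shows that the integral of $w'_j$ over this compact set is $O(h)$.

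Lemma~\ref{Outer} also gives $|\int\!\!\int w'_jD_j\vp|\leq C\ell R^{-m}$. Since $w'_j\geq0$, the term coming from the third factor is by itself at most $C\ell R^{-m}+O(h)$. Divide by $\ell$ and pass to the limit. With $u=\chi(|\theta-\theta_j|/\eta)\,|\chi'(|\zeta|)|$, we obtain
\[
\iint_{d^2<\tau}\Big(\frac1R\int q'_j\;u(\zeta/R)\,d\zeta\Big)\,d\Sigma\,dt\leq CR^{-m}.
\]
By Fatou's lemma, the expression in parentheses has lower limit $0$, as $R\to\infty$, for almost every $(t,z')$. Truncating $g'\geq0$ to a bounded interval of $\mu$ can only decrease it. So (\ref{Asymptotic}) gives $g'_{jj}=0$.

\emph{Step 2.} By linearity we may assume that $b=b_j\Pi_j$, with $0\leq b_j\leq1$. Step 1, applied to $\rho$ and to the type $-j$, gives $g_{-j,-j}=0$. As $g\geq0$, the off-diagonal entries vanish too.

Let $0\leq\vartheta\leq1$ be a cutoff equal to $1$ near $z_j$, and let $c_1,c_2$ be the minimum and the maximum of $b_j$ on its support. With $b'=1-\vartheta\Pi_j\geq0$, we have
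\[
c_1-b'\leq b\leq c_2+b'.
\]
Along a further subsequence, Step 1 applies to $\rho'(0)=\Op(b')$. Hence $c_1\leq g_{jj}\leq c_2$ almost everywhere near $(t_0,z_0)$. The support of $\vartheta$ is arbitrarily small and $\beta_j$ is continuous, so the lemma follows.
\end{proof}

\subsection{Laws of crystal optics beyond the ray approximation}

We are now in a position to prove (\ref{Kinetic}).

\begin{thm}\label{MainTheorem}
Consider any conical or uniaxial medium, and the field (\ref{Data}). For all $T>0$ and $\vp\in C_c^\infty([0,T]\times Z)$,
\[
\limsup_{h\to0}\Big|\frac{\cC_j(\vp)}\ell-\int_\cO\vp\,(\beta_{-j}-\beta_j)\,dt\,d\Gamma\Big|\leq C_m\|b\|_\infty\int_\cR|\vp|\,dt\,d\Gamma .
\]
In particular $\cC_j(\vp)=O(\ell)$. Moreover
\[
\partial_tw_j+\{\omega_j,w_j\}=h^{1/(m+1)}\,(\beta_{-j}-\beta_j)\,\Gamma+o\big(h^{1/(m+1)}\big)
\]
in the sense of distributions, on every open set in which $\cR$ is negligible for $dt\,d\Gamma$.
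\end{thm}

\begin{proof}
Use a partition of unity. The part of $\vp$ supported off $\Sigma$ contributes $O(h)$, by Lemma~\ref{Outer}. For the other parts, every sequence $h\to0$ has a subsequence along which (\ref{Limit}) holds. By Lemma~\ref{Elliptic}, the flux $F_j$ vanishes where $\Lambda=0$. By Lemma~\ref{Hyperbolic}, it is bounded by $C_m\|b\|_\infty\Lambda$ elsewhere. By Lemma~\ref{Incoming} and (\ref{Rate}), it equals $\Lambda(\beta_{-j}-\beta_j)$ almost everywhere on $\cO$.
\end{proof}

The next theorem integrates this equation. In the conical case this is not automatic, because the flow is singular on the very rays that matter.

\begin{thm}\label{Expansion}
Let $a\in C_c^\infty(Z)$. If the medium is conical, assume that the rays of type $j$ ending in $\supp a$ meet $\Sigma$ only at hyperbolic points during $[0,T]$. Assume that $a\circ\Phi_j^{T-t}$ vanishes on $\cR$, almost everywhere for $dt\,d\Gamma$. Then
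\[
\int a\,w_j(T)\,dz=\int(a\circ\Phi_j^T)\,b_j\,dz+\ell\int_\cO(a\circ\Phi_j^{T-t})\,(\beta_{-j}-\beta_j)\,dt\,d\Gamma+o(\ell).
\]
\end{thm}

\begin{proof}
Let $\vp=a\circ\Phi_j^{T-t}$, so that $D_j\vp=0$. If $m=2$, this function is smooth. The result then follows from Theorem~\ref{MainTheorem}, since $w_j(0)=b_j+O(h)$.

Let $m=1$, so that $h=\ell^2$. By Lemma~\ref{Rays}, $\vp$ belongs to $W^{1,8}((0,T)\times Z)$. The norm $\|\cdot\|$ of this space controls the uniform norm. Denote by $v_\ell$ the convolution of $v$, in $z$ and at scale $\ell$, with an even mollifier $k$. We claim that
\begin{equation}\label{Apriori}
|\cC_j(v_\ell)|\leq C\ell\,\|v\|.
\end{equation}
Split $v_\ell$ by means of $\chi(r/\ell)$. By (\ref{Defect}) and H\"older's inequality, the inner part contributes at most $C(\ell+\ell^{7/4})\|v\|$. For the outer part we use Lemma~\ref{Outer}, together with
\[
\|v_\ell\|_\infty+\|\nabla v_\ell\|_{L^8}+\ell\|\nabla_zv_\ell\|_\infty+\ell\|\nabla\nabla_zv_\ell\|_{L^8}\leq C\|v\|.
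\]
Since $r\geq\ell$ there, $r^{-1}\in L^{8/7}_{\rm loc}$, and $\int_{r>\ell}r^{-3}\leq C/\ell$, each term is at most $Ch\ell^{-1}\|v\|$. This proves (\ref{Apriori}).

For smooth $v$ we have $\cC_j(v_\ell-v)=O(\ell^2)$. Approximating $\vp$ in $W^{1,8}$ by smooth functions, we deduce from (\ref{Apriori}) and Theorem~\ref{MainTheorem} that
\[
\ell^{-1}\cC_j(\vp_\ell)\longrightarrow\int_\cO\vp\,(\beta_{-j}-\beta_j)\,dt\,d\Gamma .
\]

We remove the mollifier by a commutator argument in the manner of DiPerna and Lions \cite{DL}. The Hamiltonian field $X$ of $\omega_j$ is in $W^{1,8/7}_{\rm loc}$, and
\[
\ell^{-1}D_j\vp_\ell(t,z)=\int\frac{X(z)-X(z-\ell Y)}\ell\cdot\nabla_z\vp(t,z-\ell Y)\,k(Y)\,dY .
\]
In $L^1$, this tends to $\int(Y\cdot\nabla X)\cdot\nabla_z\vp\;k(Y)\,dY$, which is zero because $k$ is even. For the same reason, $\|\vp_\ell-\vp\|_{L^1(Z)}=o(\ell)$ at $t=0$ and at $t=T$. As $w_j$ is bounded,
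\[
\cC_j(\vp_\ell)=\int a\,w_j(T)\,dz-\int\vp(0)\,b_j\,dz+o(\ell),
\]
and the theorem is proved.
\end{proof}

\begin{cor}\label{Sharp}
In every conical or uniaxial medium with $\Gamma\neq0$, there are a time $T$, an observable $a\geq0$, and data with $b_-=0$, such that
\[
\int a\,w_-(T)\,dz=c\,h^{1/(m+1)}\,(1+o(1)),\qquad c>0 .
\]
Hence no theory whose intensities differ from those of geometrical optics by $O(h)$ gives the first correction to the latter.
\end{cor}

\begin{proof}
Choose a hyperbolic point $z_0$ and a small $T$. Let $b_+$ be a bump function at $\Phi_+^{-T/2}(z_0)$, and $a$ a bump function at $\Phi_-^{T/2}(z_0)$. All the rays involved stay near $z_0$, where they meet $\Sigma$ at most once, at a hyperbolic point. So Theorem~\ref{Expansion} applies. Its second integrand is nonnegative, and positive near $(T/2,z_0)$.
\end{proof}

We end with weakly anisotropic media, for which the comparison was requested in \cite{Duv}. Let
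\[
\eps^{-1}=n^{-2}\big(1+\delta\,\Theta(x)\big)
\]
be conical, or uniaxial, for small $\delta>0$. The function $\sfc$ is then proportional to $\delta$, so $\Sigma$ does not depend on $\delta$. We rescale $f$ so that (\ref{Block}) reads $H=f_0+\delta\,\sigma(f^m)$. The functions $e$, $f_0$ and $f$ are smooth down to $\delta=0$, where $f_0=|\xi|/n$. We define $E$ and $\Gamma$ from their values at $\delta=0$, with $B=0$. We define $\cO$, $\cR$ and $\beta_\pm$ by means of the isotropic Fermat rays of the index $n$.

\begin{thm}\label{Weak}
If $\delta\to0$ and $h/\delta\to0$, then the inequality of Theorem~\ref{MainTheorem} holds with $\ell=(h/\delta)^{1/(m+1)}$.
\end{thm}

\begin{proof}
Lemma~\ref{Husimi} is uniform in $\delta$. In Lemma~\ref{Outer}, with $r=|f|$, the bounds on $N^{-1}$ acquire a factor $\delta^{-1}$ and the others are unchanged. So that lemma holds with $h$ replaced by $h/\delta=\ell^{m+1}$.

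In Lemma~\ref{BlowUp} we still have $\delta\ell^m/h=1/\ell$ and $h/\ell\to0$. Now $dH\to df_0$, so the limit equation is (\ref{Commutative}) with $W=q$, for both values of $m$, and no operator $G$ is needed. Lemmas \ref{Flux}, \ref{Hyperbolic} and \ref{Elliptic} apply to its bounded solutions, with $B=0$ and without the Gaussian convolution.

Lastly, the Hamiltonian fields of $\omega_\pm$ differ from that of $|\xi|/n$ by $O(\delta)$, locally uniformly, and in $C^\infty$ off $\Sigma$. The strict inequalities and the compactness argument of Lemma~\ref{Incoming} thus hold for small $\delta$. The errors $O(h)$ there become $O(h/\delta)=o(\ell)$. We conclude as in Theorem~\ref{MainTheorem}.
\end{proof}

\section{Conclusion and outlook}\label{Conclusion}

In a birefringent dielectric with $\Gamma\neq0$, the first departure from the Fermat Principle is an exchange of energy between the two families of rays. It takes place on the optic axes, at the rate given by Proposition~\ref{Explicit}. It is larger than a Hall shift by a factor $h^{-1/2}$ or $h^{-2/3}$, and away from the axes there is no Hall term. A deformation of the rays linear in the wavelength, such as that of \cite{Duv}, therefore does not describe these media. Weakening the anisotropy makes the exchange stronger. By Theorem~\ref{Weak}, its scale approaches unity as $\delta$ decreases towards $h$, which is the regime of polarization precession studied in \cite{BFK}.

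Several questions are left open. We expect that $\cR$ is negligible for generic media and for all times, but we have not proved it. When it is not, successive conversions may interfere, and Theorem~\ref{MainTheorem} gives only a bound on that set. In conical media, Theorem~\ref{Expansion} does not cover beams that reach non-hyperbolic points, although the kinetic equation holds there.

Finally, in gyrotropic or optically active media the polarizations are complex, and the two sheets of the Fresnel surface can be disjoint. A Hall term of order $h$ is then to be expected. These media appear to be the natural setting in which to compare the Berry connection of the Maxwell field with the Cartan connection of Finsler spinoptics.

\end{document}
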